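# Repairing many Reed–Solomon erasures for the price of one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-length Reed–Solomon code of fixed rate and characteristic can repair one erasure by downloading $O(n)$ bits. For $e\ge2$ erasures, the best known schemes download $\Theta(n\log e)$ bits, while the known lower bounds are only of order $n$ for $e\le n/\log n$. We show that the factor $\log e$ is unnecessary for every set of up to $n^{c/\log\log n}$ erasures, and for almost every set of up to $n^{1-\delta}$ erasures. In the first range we determine the optimal download per helper exactly. The field must contain a suitable subfield of constant size. The construction extends the subspace-polynomial checks of Dau and Milenkovic. We also prove that the Guruswami–Wootters lower bound, previously known for linear repair, holds for nonlinear repair of every MDS code.

## 1. Introduction

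### 1.1 The problem

Let $B=\mathbb F_q$ and $F=\mathbb F_Q$, where $Q=q^t$. Elements of $B$ are called *sub-symbols*. For $A\subseteq F$ with $|A|=n$, the code $\mathrm{RS}(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[x]$ and $\deg f<k$. Its redundancy is $r=n-k$. It has *full length* if $A=F$.

Suppose the symbols in a set $E\subseteq A$ are erased. Throughout, $e=|E|$. In a centralized *repair scheme* for $E$, each surviving node $\gamma$, called a *helper*, sends a message $\varphi_\gamma(f(\gamma))$. The messages must determine $f|_E$ for every codeword. The functions $\varphi_\gamma$ may depend on $E$ and need not be linear.

If $\varphi_\gamma$ takes $M_\gamma$ values, the *bandwidth* is $\sum_\gamma\log_2M_\gamma$ bits. Let $\beta(E)$ be the least integer $\beta$ such that $E$ can be repaired with at most $\beta$ sub-symbols from each helper.

### 1.2 Previous results

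**One erasure.** Guruswami and Wootters [1] introduced trace repair. Dau and Milenkovic [2] replaced the trace by a subspace polynomial. For $n=q^t$ and $r$ a power of $q$, they obtained bandwidth $(n-1)\log_2(n/r)$. This is optimal among *linear* schemes [1, 2].

**Several erasures.** Dau, Duursma, Kiah and Milenkovic [3] treated two and three erasures. To my knowledge, the best asymptotic bound for full-length codes is that of Mardia, Bartan and Wootters [4], who download

$$\min_{e\le e'\le r}\ (n-e')\Big(t-\Big\lfloor\log_q\frac{r+e'-1}{2e'-1}\Big\rfloor\Big)$$

sub-symbols. At fixed rate and for $e\ge2$, this is $\Theta(n\log e)$ bits. They note that they have no matching lower bound and leave the optimal bandwidth open.

Zhang, Li and Hu [5] recently gave lower bounds for linear repair of several erasures. In particular, they show that for $n-e\ge r$,

$$\sum_{\gamma\notin E}1/M_\gamma\le r-1+(k-e+1)Q^{-e}.\tag{1}$$

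At fixed rate this gives $\Omega(n)$ bits. Tamo, Ye and Barg [6] attain the cut-set bound for several erasures, but for special codes whose extension degree is superexponential in $n$.

**Nonlinear repair.** Guruswami and Wootters asked how much better nonlinear schemes can be. Con and Tamo [7] showed that they can beat all linear schemes, for example over prime fields. For full-length codes in small characteristic, the general lower bounds I know of are the cut-set bound and the elementary bound $k+\log_2Q-1$ (see [1]). At high fixed rate, both are far below $(n-1)\log_2(n/r)$.

### 1.3 New results

**Theorem 1 (optimal download).** Fix $q$ and $0<R<1$. Put
$$b=\Big\lfloor\log_q\frac1{1-R}\Big\rfloor+1,$$
and fix an integer $v\ge b$. There is $c>0$ such that the following holds for all sufficiently large multiples $t$ of $v$. Let $n=q^t$ and consider $\mathrm{RS}(F,\lceil Rn\rceil)$.

1. Every $E$ with $2\le|E|\le n^{c/\ln\ln n}$ has $\beta(E)=b$.
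2. For $2\le e\le n^c$, all but an $O(n^{-3/4})$ fraction of the sets $E$ of size $e$ have $\beta(E)=b$.

For all these sets, the optimal bandwidth lies between $(n-e)\log_2\frac1{1-R}$ and $(n-e)\,b\log_2q$.

Thus the optimal bandwidth is $\Theta(n)$. The ratio of the two bounds tends to $1$ as $R$ increases to $1-q^{-b}$.

For example, take $q=2$ and any $R<1/2$. Then $b=1$, and $v=1$ imposes no divisibility condition on $t$. **One bit from each helper repairs any $n^{c/\ln\ln n}$ erasures.** Helper $\gamma$ sends
$$\operatorname{Tr}_{F/\mathbb F_2}\Big(f(\gamma)\Big/\prod_{\alpha\in E}(\gamma-\alpha)\Big).$$

The upper bound in part 1 comes from an explicit statement that holds for every evaluation set.

**Theorem 2 (construction).** Let $1\le b\le v$, where $v$ divides both $t$ and a positive integer $u$. Put $N=q^u$, and suppose $N\ge3$. For $e\ge2$, put
$$\ell=\min\Big\{e-1,\ \ 2\lceil\log_Ne\rceil\,\big\lceil(N-1)\ln\log_2(2e)\big\rceil\Big\}.$$
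If
$$r\ge q^{t-b}\frac N{N-1}\qquad\text{and}\qquad t\ge(2\ell+1)u,$$
then any $e$ erasures in $\mathrm{RS}(A,k)$ can be repaired linearly with $b$ sub-symbols from each helper.

The lower bound needs no algebraic structure. A code $C\subseteq\Sigma^n$ is *MDS of dimension $k$* if its projection to any $k$ coordinates is a bijection onto $\Sigma^k$.

**Theorem 3 (nonlinear lower bound).** Let $C$ be MDS of dimension $k\ge1$, with $|\Sigma|=Q$. Suppose that the symbol $c_i$ is determined by messages $\varphi_j(c_j)$, $j\in D$, where $i\notin D$ and $\varphi_j$ takes at most $M_j$ values. Then
$$\sum_{j\in D}\Big(1-\frac1{M_j}\Big)\ge k\Big(1-\frac1Q\Big).\tag{2}$$
In particular, if $n=Q$, every scheme repairing $e\ge1$ erasures has bandwidth at least $(n-e)\log_2(n/r)$.

For one erasure, (2) is exactly the inequality proved for linear schemes in [2]. Hence **the Dau–Milenkovic scheme is optimal among all schemes, linear or not**, whenever $n=q^t$ and $r$ is a power of $q$. This answers the question of Guruswami and Wootters for these codes. For $e\ge2$ and $k\le Q$, inequality (2) also strengthens (1).

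A larger constant download handles far more erasures.

**Theorem 4 (almost all patterns).** Fix $q$ and $R,\delta\in(0,1)$. There is an integer $v$ such that the following holds for all sufficiently large multiples $t$ of $v$. Let $n=q^t$ and $e\le n^{1-\delta}$. All but an $O(1/n)$ fraction of the sets of $e$ erasures in $\mathrm{RS}(F,\lceil Rn\rceil)$ can be repaired with
$$O_q\Big(\delta^{-2}\log\frac2{1-R}\Big)$$
bits from each helper.

The erased symbols contain $\min(e,k)\log_2n$ bits, so bandwidth $O(n)$ forces $e=O(n/\log n)$. The exponent $1-\delta$ therefore cannot be replaced by $1$.

### 1.4 Method

Dau and Milenkovic use the check polynomial $L_W(\zeta(x-\alpha))/(x-\alpha)$, where $L_W$ is a subspace polynomial. Its numerator has a small value set, a zero at $\alpha$, and an arbitrary derivative there. For $e$ erasures, [4] substitutes a polynomial of degree up to $2e-1$ into $L_W$. This multiplies the degree by $2e-1$, which causes the factor $\log e$.

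We substitute a polynomial that is *multilinear* in well-separated Frobenius powers of $x$. Its degree is bounded by a geometric series, independently of $e$. The main work is to show that such polynomials can still interpolate on every set $E$ of the stated size.

Low-degree polynomials with values in a subfield form BCH codes. They were used for list-recovery lower bounds in [8], and cyclic shifts of exponents were used for low-bandwidth computation in [9]. Other borrowed ideas are credited where they appear.

## 2. The check polynomials

Fix $1\le b\le v$, where $v$ divides both $t$ and $u$, and $u\le t$. Let $K\subseteq F$ be the subfield of order $\kappa=q^v$. Put
$$\tau=t/v,\qquad s=u/v,\qquad N=q^u=\kappa^s,\qquad m=\lfloor t/u\rfloor .$$

For $P\in F[X_0,\dots,X_{\tau-1}]$, write
$$P^\flat(x)=P(x,x^\kappa,\dots,x^{\kappa^{\tau-1}}).$$
Let $\sigma$ be the ring automorphism that raises coefficients to the power $\kappa$ and sends $X_i$ to $X_{i+1}$, with indices modulo $\tau$. Since $\gamma^{\kappa^\tau}=\gamma$ for $\gamma\in F$,
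$$(\sigma P)^\flat(\gamma)=P^\flat(\gamma)^\kappa\qquad(\gamma\in F).\tag{3}$$

Call $P$ *$d$-admissible* if it involves only $X_0,X_s,\dots,X_{(m-1)s}$ and has degree at most $d$ in each variable.

**Lemma 5.** If $P$ is $d$-admissible with $d\ge1$, then $T_P=\sum_{j=0}^{\tau-1}(\sigma^jP)^\flat$ maps $F$ into $K$, and
$$\deg T_P<d\,q^{t-v}\frac N{N-1}.$$

*Proof.* By (3), $T_P(\gamma)=\operatorname{Tr}_{F/K}P^\flat(\gamma)\in K$.

Since $ms\le\tau$, the indices $0,s,\dots,(m-1)s$ have pairwise cyclic distance at least $s$ modulo $\tau$. So do the indices of the variables in $\sigma^jP$. Hence
$$\deg(\sigma^jP)^\flat\le d\sum_{i=0}^{m-1}\kappa^{\tau-1-is}<d\,\kappa^{\tau-1}\frac N{N-1}.\qquad\square$$

Say that $\Phi$ *isolates $\alpha$ in $E$* if $\Phi^\flat(\alpha)=1$ and $\Phi^\flat$ vanishes on $E\setminus\{\alpha\}$. By (3), if $\Phi$ isolates $\alpha$, then so does every $\sigma^j\Phi$.

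**Proposition 6.** Suppose $r\ge d\,q^{t-b}N/(N-1)$. Suppose that for each $\alpha\in E$ there are $\Phi_\alpha$ and $\Psi_\alpha$, both isolating $\alpha$ in $E$, such that $(X_0-\alpha)\Phi_\alpha\Psi_\alpha$ is $d$-admissible. Then $E$ can be repaired linearly in $\mathrm{RS}(A,k)$ with $b$ sub-symbols from each helper.

*Proof.* Choose a $B$-subspace $W\subseteq K$ of dimension $v-b$. Its subspace polynomial has the form
$$L_W(y)=\prod_{w\in W}(y-w)=\sum_{i=0}^{v-b}a_iy^{q^i},\qquad a_0\ne0.$$
It is $B$-linear with kernel $W$, so $U=L_W(K)$ has dimension $b$. Let $\omega_1,\dots,\omega_b$ be a basis of $U$.

By Reed–Solomon duality, there are nonzero constants $\nu_\gamma$ such that
$$\sum_{\gamma\in A}\nu_\gamma g(\gamma)f(\gamma)=0\qquad(\deg g<r,\ \deg f<k).\tag{4}$$
For $A=F$ one may take $\nu_\gamma=1$. Put $Z(x)=\prod_{\alpha\in E}(x-\alpha)$. Helper $\gamma$ sends
$$\operatorname{Tr}_{F/B}\big(\omega_i\nu_\gamma f(\gamma)/Z(\gamma)\big),\qquad i=1,\dots,b.\tag{5}$$

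Fix $\alpha\in E$ and $\zeta\in F$. Let $T=T_P$ for $P=\zeta(X_0-\alpha)\Phi_\alpha\Psi_\alpha$. As a polynomial,
$$T(x)=\sum_{j=0}^{\tau-1}\zeta^{\kappa^j}(x-\alpha)^{\kappa^j}\,(\sigma^j\Phi_\alpha)^\flat(x)\,(\sigma^j\Psi_\alpha)^\flat(x).$$

At each point of $E\setminus\{\alpha\}$, the last two factors of every term vanish. So $T$ vanishes there to order at least two. At $\alpha$, the terms with $j\ge1$ vanish to order at least two, and hence
$$T\equiv\zeta(x-\alpha)\pmod{(x-\alpha)^2}.$$

In particular $Z$ divides $T$, so $g=L_W(T)/Z$ is a polynomial. By Lemma 5,
$$\deg g<q^{v-b}\cdot d\,q^{t-v}\frac N{N-1}\le r.$$
Since $L_W(T)\equiv a_0T\pmod{Z^2}$, we have $g(\alpha)=a_0\zeta/Z'(\alpha)$, and $g$ vanishes on $E\setminus\{\alpha\}$. Taking the trace of (4) gives
$$\operatorname{Tr}_{F/B}\Big(\zeta\,\frac{a_0\nu_\alpha f(\alpha)}{Z'(\alpha)}\Big)=-\sum_{\gamma\in A\setminus E}\operatorname{Tr}_{F/B}\Big(L_W(T(\gamma))\,\frac{\nu_\gamma f(\gamma)}{Z(\gamma)}\Big).$$

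Each $L_W(T(\gamma))$ lies in $U$, so the right side is a known $B$-linear combination of the messages (5). This holds for every $\zeta\in F$. As the trace form is nondegenerate, the messages determine $f(\alpha)$. The messages do not depend on the choice of $\alpha\in E$, so they determine all of $f|_E$. $\square$

## 3. Products of subspaces

For a finite set $S$, regard $F^S$ as an algebra under pointwise multiplication. For subspaces $X$ and $H$, let $XH$ be the span of all products $xy$ with $x\in X$ and $y\in H$. Let $H^h$ be the $h$-fold product, and let $H^0$ be the space of constants. The support of a subspace is the union of the supports of its elements.

**Proposition 7.** Let $|E|=e\ge2$, let $h\ge2$ be an integer, and put $J=\lceil h\ln\log_2(2e)\rceil$. If subspaces $H_1,\dots,H_{2J}\subseteq F^E$ satisfy $H_j^h=F^E$ for every $j$, then
$$H_1H_2\cdots H_{2J}=F^E.$$

This is a linear analogue of a sumset theorem of Hatami and de Quehen [10], which generalizes the additive-basis bound of Alon, Linial and Meshulam [11].

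The sumset proof ends by observing that two sets of density above $1/2$ sum to the whole group. The corresponding statement for subspaces of $F^E$ is false. We therefore track restrictions to all subsets of $E$, and finish with a dual argument.

The first step is Petridis's proof of Plünnecke's inequality [12], written for subspaces. For linear versions of that inequality, see [13].

**Lemma 8.** Let $X,H\subseteq F^S$ be subspaces with $X\ne0$ and $H^h=F^S$. There is a nonzero subspace $Y\subseteq X$ such that $\lambda=\dim(YH)/\dim Y$ satisfies
$$\lambda\le\frac{\dim XH}{\dim X},\qquad|\operatorname{supp}Y|\le\lambda^h\dim Y.$$

*Proof.* Choose a nonzero $Y\subseteq X$ minimizing $\lambda$. We claim that every subspace $C\subseteq F^S$ satisfies
$$\dim CYH\le\lambda\dim CY.\tag{6}$$

Use induction on $\dim C$, the case $C=0$ being trivial. Write $C=C'+Fc$ with $\dim C'=\dim C-1$. Let $Y'=\{y\in Y:cy\in C'Y\}$. Then
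$$\dim CY-\dim C'Y=\dim Y-\dim Y'.$$
Multiplication by $c$ maps $YH$ onto $CYH/C'YH$, and its kernel contains $Y'H$. By minimality, $\dim Y'H\ge\lambda\dim Y'$. Hence
$$\dim CYH-\dim C'YH\le\dim YH-\dim Y'H\le\lambda(\dim Y-\dim Y').$$
This proves (6).

Taking $C=H^0,\dots,H^{h-1}$ gives $\dim YH^h\le\lambda^h\dim Y$. Finally, $YH^h=YF^S$ is the space of all functions supported on $\operatorname{supp}Y$. $\square$

For a subspace $V\subseteq F^E$, define
$$\theta(V)=\min_{\emptyset\ne S\subseteq E}\frac{\dim V|_S}{|S|},\qquad\rho(V)=1-\theta(V).$$
Let $V^\perp$ be the orthogonal complement under the standard bilinear form, and identify $F^S$ with the functions supported on $S$. The annihilator of $V|_S$ in $F^S$ is $V^\perp\cap F^S$. Therefore
$$\rho(V)=\max_{\emptyset\ne S\subseteq E}\frac{\dim(V^\perp\cap F^S)}{|S|}.\tag{7}$$

**Lemma 9.** Suppose $h\ge2$, $H^h=F^E$ and $\theta(V)>0$. Then

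- (a) $\theta(VH)\ge\theta(V)^{(h-1)/h}$;
- (b) $\rho(VH)\le\rho(V)^{h/(h-1)}$.

*Proof.* (a) Write $\theta=\theta(V)$ and $\theta'=\theta(VH)$. Choose $S$ with $\dim(VH)|_S=\theta'|S|$. Apply Lemma 8 to $X=V|_S$ and $H|_S$. Since $\dim X\ge\theta|S|$, we obtain $Y\subseteq V|_S$ with $\lambda\le\theta'/\theta$.

Let $S_0=\operatorname{supp}Y$. The space $Y\cdot H|_S$ lies in $(VH)|_S$ and vanishes on $S\setminus S_0$. Thus
$$\lambda\dim Y\le\dim(VH)|_S-\dim(VH)|_{S\setminus S_0}\le\theta'|S_0|\le\theta'\lambda^h\dim Y.$$
It follows that $1\le\theta'\lambda^{h-1}\le(\theta')^h/\theta^{h-1}$, which is (a).

(b) Write $\rho=\rho(V)$ and $\rho'=\rho(VH)$. We may assume $\rho'>0$. By (7), there is a nonempty $S$ such that $X=(VH)^\perp\cap F^S$ has dimension $\rho'|S|$.

We have $XH\subseteq V^\perp\cap F^S$, so $\dim XH\le\rho|S|$. Lemma 8 gives a nonzero $Y\subseteq X$ with $\lambda\le\rho/\rho'$. Since $Y\subseteq(VH)^\perp$, applying (7) to its support gives
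$$\dim Y\le\rho'|\operatorname{supp}Y|\le\rho'\lambda^h\dim Y.$$
Hence $1\le\rho^h/(\rho')^{h-1}$, which is (b). $\square$

*Proof of Proposition 7.* The choice of $J$ gives $(1-1/h)^J\le1/\log_2(2e)$. The space of constants has $\theta=1/e$. Applying Lemma 9(a) $J$ times,
$$\theta(H_1\cdots H_J)\ge(1/e)^{(1-1/h)^J}\ge1/2.$$
By (a), $\theta$ stays positive under further products. So we may apply Lemma 9(b) $J$ times:
$$\rho(H_1\cdots H_{2J})\le(1/2)^{(1-1/h)^{-J}}\le\frac1{2e}.$$
By (7), a nonzero value of $\rho$ is at least $1/e$. Thus $\rho=0$, and the product is $F^E$. $\square$

## 4. Proof of Theorem 2

For an integer $j\ge1$, let
$$V_j=\operatorname{span}_F\big\{x^{\varepsilon_0+\varepsilon_1N+\dots+\varepsilon_{j-1}N^{j-1}}:\ \varepsilon_i\in\{0,1\}\big\}.$$
Every base-$N$ digit is a sum of $N-1$ numbers from $\{0,1\}$. Hence
$$V_j^{\,N-1}=\{g\in F[x]:\deg g<N^j\}.\tag{8}$$

**Lemma 10.** With $\ell$ as in Theorem 2, $V_\ell|_E=F^E$ for every $E\subseteq F$ of size $e$.

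*Proof.* Suppose first that $\ell=e-1$. Given $\alpha\in E$, list the other points as $\alpha_0,\dots,\alpha_{e-2}$. The polynomial $\prod_i(x-\alpha_i)^{N^i}$ lies in $V_{e-1}$ and vanishes at exactly those points. As $\alpha$ varies, these polynomials span $F^E$.

Otherwise $\ell=2Jw$, where $w=\lceil\log_Ne\rceil$ and $J$ is as in Proposition 7 with $h=N-1$. For $1\le j\le2J$, let $H_j$ be the restriction to $E$ of
$$\{g(x^{N^{(j-1)w}}):g\in V_w\}.$$
The map $x\mapsto x^{N^{(j-1)w}}$ is injective on $F$, and $N^w\ge e$. So (8) and Lagrange interpolation give $H_j^{N-1}=F^E$.

The spaces $H_j$ use consecutive disjoint blocks of $w$ digits, so $H_1\cdots H_{2J}=V_\ell|_E$. Proposition 7 completes the proof. $\square$

**Lemma 11.** Suppose $r\ge q^{t-b}N/(N-1)$. If $V_j|_E=F^E$ for some $j$ with $2j+1\le m$, then $E$ can be repaired linearly with $b$ sub-symbols from each helper.

*Proof.* The elements of $V_j$ are the polynomials $\Lambda^\flat$ with $\Lambda$ multilinear in $X_0,X_s,\dots,X_{(j-1)s}$. So for each $\alpha\in E$, some such $\Lambda$ isolates $\alpha$. Put
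$$\Phi_\alpha=\sigma^s\Lambda,\qquad\Psi_\alpha=\sigma^{(j+1)s}\Lambda.$$
Both isolate $\alpha$. The first uses only $X_s,\dots,X_{js}$, and the second uses only $X_{(j+1)s},\dots,X_{2js}$. Since $2j\le m-1$, the product $(X_0-\alpha)\Phi_\alpha\Psi_\alpha$ is $1$-admissible. Apply Proposition 6 with $d=1$. $\square$

Theorem 2 follows from Lemmas 10 and 11 with $j=\ell$. $\square$

## 5. Proof of Theorem 3

The linear proof in [1, 2] averages the weights of the dual codewords used for repair. A nonlinear scheme has no such codewords, so we average over the Fourier spectrum of its messages.

Step 1 below is the positivity argument behind the Friedman–Bierbrauer bound for resilient functions [14, 15]. Fourier analysis was also applied to nonlinear secret sharing in [16].

Regard $\varphi_j$ as taking values in $\mathbb Z/M_j$, and let $\Omega=\prod_{j\in D}\mathbb Z/M_j$. Choose a uniformly random codeword $c$. For $z\in\Sigma$, let $\mu_z$ be the distribution of $(\varphi_j(c_j))_{j\in D}$ conditioned on $c_i=z$.

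For a function $\mu$ on $\Omega$ and $\xi\in\Omega$, put
$$\widehat\mu(\xi)=\sum_{y\in\Omega}\mu(y)\exp\Big(2\pi\sqrt{-1}\sum_j\xi_jy_j/M_j\Big).$$
Let $|\xi|$ be the number of nonzero coordinates of $\xi$. We use two facts.

- The $\mu_z$ have pairwise disjoint supports, because the messages determine $c_i$.
- If $|\xi|<k$, then $\widehat{\mu_z}(\xi)$ does not depend on $z$. This is because any set of at most $k-1$ helper symbols is jointly independent of $c_i$.

Define a probability distribution on $\Omega$ by
$$\Pr(\xi)=\frac1\Gamma\sum_z|\widehat{\mu_z}(\xi)|^2,\qquad\Gamma=|\Omega|\sum_z\sum_y\mu_z(y)^2.$$
Parseval's identity shows that $\Gamma$ is the correct normalization.

**Step 1: $\Pr(\xi_j=0)\ge1/M_j$.** Write $y=(y_j,y')$. Apply Parseval in the variables $y'$ and use $\mu_z\ge0$:
$$\sum_{\xi:\,\xi_j=0}|\widehat{\mu_z}(\xi)|^2=\frac{|\Omega|}{M_j}\sum_{y'}\Big(\sum_{y_j}\mu_z(y_j,y')\Big)^2\ge\frac{|\Omega|}{M_j}\sum_y\mu_z(y)^2.$$
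Summing over $z$ proves the claim.

**Step 2: $\Pr(|\xi|<k)\le1/Q$.** Let $\mu=\sum_z\mu_z$. By disjointness of supports and Parseval, $\sum_\xi|\widehat\mu(\xi)|^2=\Gamma$. If $|\xi|<k$, the $Q$ numbers $\widehat{\mu_z}(\xi)$ are equal, so
$$|\widehat\mu(\xi)|^2=Q\sum_z|\widehat{\mu_z}(\xi)|^2=Q\,\Gamma\Pr(\xi).$$
Summing over these $\xi$ proves the claim.

The two steps give
$$k\Big(1-\frac1Q\Big)\le\mathbb E|\xi|\le\sum_{j\in D}\Big(1-\frac1{M_j}\Big),$$
which is (2).

Now let $n=Q$, and let $D$ be the set of all $n-e$ survivors. A node that sends nothing has $M_j=1$. Applying (2) to any one erased symbol,
$$\sum_{j\in D}\frac1{M_j}\le n-e-\frac{k(n-1)}n\le(n-e)\frac rn.$$
The inequality of arithmetic and geometric means gives $\sum_j\log_2M_j\ge(n-e)\log_2(n/r)$. $\square$

## 6. Proof of Theorem 1

The definition of $b$ gives $q^{-b}<1-R\le q^{-(b-1)}$.

**Lower bounds.** Suppose each helper sends at most $b-1$ sub-symbols. Then $1-1/M_j\le R$ for all $j$, and (2) gives
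$$(n-e)R\ge k(1-1/n)\ge(n-1)R.$$
This is impossible for $e\ge2$, so $\beta(E)\ge b$. The bandwidth lower bound follows from Theorem 3, since $r\le(1-R)n$.

**Parameters.** Fix a multiple $u$ of $v$ such that $N=q^u\ge3$ and $q^{-b}N/(N-1)<1-R$. For large $t$ we then have $r\ge q^{t-b}N/(N-1)$. Put $c=1/(4N)$.

**Part 1.** Let $e\le n^{c/\ln\ln n}$. Since $\log_Nn=t/u$, the number $\ell$ of Theorem 2 satisfies
$$2\ell+1\le4\Big(\frac{t/u}{4N\ln\ln n}+1\Big)\big(N-1+o(1)\big)\ln\ln n+1=\Big(1-\frac1N+o(1)\Big)\frac tu.$$
So Theorem 2 applies for large $t$.

**Part 2.** Let $j=\lfloor(m-1)/2\rfloor$, so that $N^j\ge n^{1/2}N^{-3/2}$. Associate with each point of $F$ its evaluation functional on $V_j$. A set $S$ of points then has rank $\dim V_j|_S$. By (8),
$$\min(|S|,N^j)=\dim\big((V_j|_S)^{N-1}\big)\le(\dim V_j|_S)^{N-1}.$$
For $e\le n^c$ and large $n$, we have $e^{N-1}\le n^{1/4}<N^j$. Hence every set of rank at most $e$ has at most $e^{N-1}$ points.

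Draw the points of $E$ one at a time without replacement. At each step, the new functional lies in the span of the earlier ones with probability at most $e^{N-1}/(n-e)$. So $V_j|_E=F^E$ except with probability at most $e^N/(n-e)=O(n^{-3/4})$. Apply Lemma 11. $\square$

## 7. Proof of Theorem 4

Put $\epsilon=1-R$. Let $v$ be the least integer with $q^v\ge(16/\epsilon)^{2/\delta}$. Use Section 2 with $b=u=v$, so that $N=\kappa=q^v$, $s=1$ and $m=\tau$. Put
$$a=\lfloor\epsilon N/8\rfloor,\qquad\eta=\log_Na,\qquad L=1+\lceil4/\delta\rceil.$$
Since $\epsilon N/16\le a\le N$, we have $1-\delta/2\le\eta\le1$. For $e\le n^{1-\delta}$ it follows that
$$e^{1/\eta}\le n^{1-\delta/2}.\tag{9}$$

Consider the space of polynomials $P(X_0,\dots,X_{m-1})$ of degree less than $a$ in each variable. Associate with $\alpha\in F$ the functional $P\mapsto P^\flat(\alpha)$. In this section, rank, span and independence of points refer to these functionals.

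The next lemma uses the standard-monomial method for bounding closures (compare [17]).

**Lemma 12.** Every $S\subseteq F$ has rank at least $|S|^\eta$.

*Proof.* Take the vanishing ideal of the points $(\alpha,\alpha^N,\dots,\alpha^{N^{m-1}})$, $\alpha\in S$. Fix a monomial order refining total degree. The standard monomials are those that are not leading monomials of elements of the ideal. They form a basis for the functions on these points, and their exponent vectors form a down-set $\Delta$ of size $|S|$.

The ideal contains $X_i^N-X_{i+1}$ for every $i$ modulo $m$. So $\Delta\subseteq\{0,\dots,N-1\}^m$. It suffices to show that every such down-set satisfies
$$|\Delta\cap\{0,\dots,a-1\}^m|\ge|\Delta|^\eta.\tag{10}$$

Use induction on $m$, the case $m=0$ being trivial. Slice $\Delta$ by its last coordinate. The slices are down-sets of sizes $n_0\ge\dots\ge n_{N-1}$. Put $y_i=n_i^\eta$. By induction, the left side of (10) is at least $y_0+\dots+y_{a-1}$. The right side is the norm $\|y\|_{1/\eta}$.

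Since $y$ is nonnegative and nonincreasing, it can be written as $y=\sum_{j=1}^Nc_j\mathbf 1_j$ with $c_j\ge0$. Here $\mathbf 1_j$ consists of $j$ ones followed by zeros. We have $j^\eta\le\min(j,a)$ for $1\le j\le N$. By the triangle inequality,
$$\|y\|_{1/\eta}\le\sum_jc_jj^\eta\le\sum_jc_j\min(j,a)=y_0+\dots+y_{a-1}.\qquad\square$$

**Lemma 13.** With probability $1-O(1/n)$, a uniformly random $E\subseteq F$ of size $e\le n^{1-\delta}$ can be partitioned into at most $L$ independent sets.

*Proof.* The Rado–Horn theorem [18] states that a finite family of vectors has such a partition if and only if every subfamily $S$ satisfies $|S|\le L\operatorname{rank}S$.

Suppose the condition fails. All our functionals are nonzero. So for some $1\le j\le e$, the set $E$ contains an independent set of size $j$ and $(L-1)j$ further points in its span.

By Lemma 12, that span contains at most $j^{1/\eta}$ points of $F$. Using $\binom xy\le(3x/y)^y$, the number of such configurations in $F$ is at most
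$$n^j\big(3e^{1/\eta-1}\big)^{(L-1)j}.$$
Each is contained in $E$ with probability at most $(e/n)^{Lj}$. By (9), the failure probability is at most
$$\sum_{j\ge1}\Big[e\big(3e^{1/\eta}/n\big)^{L-1}\Big]^j\le\sum_{j\ge1}\big(3^{L-1}/n\big)^j=O(1/n).\qquad\square$$

Suppose $E$ has such a partition, and let $I$ be one part. By independence, each $\alpha\in I$ is isolated in $I$ by a polynomial $\Phi_\alpha$ of degree less than $a$ in each variable. Then $(X_0-\alpha)\Phi_\alpha^2$ is $(2a-1)$-admissible.

Puncture the code to $(F\setminus E)\cup I$. For large $n$, its redundancy is at least
$$r-e\ge\frac{\epsilon n}2\ge\frac{(2a-1)n}{N-1}=(2a-1)\,q^{t-v}\frac N{N-1}.$$
So Proposition 6 repairs $I$ with $v$ sub-symbols from each node of $F\setminus E$.

Doing this for every part costs each helper at most $Lv\log_2q=O_q(\delta^{-2}\log(2/\epsilon))$ bits. $\square$

## 8. What remains open

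1. For worst-case patterns we reach $n^{c/\log\log n}$ erasures, not $n^c$. The loss comes from Proposition 7 and parallels the loss in [10, 11].
2. When $R\ge1-1/q$, Theorem 1 needs $t$ to have a bounded divisor $v\ge b\ge2$. It says nothing about large prime $t$ at those rates.
3. Theorem 1 determines the download per helper exactly. It determines the total bandwidth only within a constant factor, which approaches $1$ just below the rates $1-q^{-b}$.
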